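# Bounds on $M_W$ from Electroweak Sparticles and Singlino Dark Matter in the NMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytic bounds on the shift $\Delta M_W$ of the $W$ mass generated by sleptons, charginos and neutralinos in the NMSSM. We work at one loop, include vertex and box diagrams, and treat the mixing among charginos and neutralinos at leading order (dimension six). The upper bound holds for any bino mass, singlino mass and CP phases, under explicit conditions on $\tan\beta$, stau mixing and singlino–higgsino mixing. These sparticles can reach the 2022 average of $M_W$ only if a chargino or charged slepton is lighter than 170 GeV for ${\rm Re}(M_2\mu_{\rm eff})\ge0$ and $\lambda\le0.35$, or lighter than 200 GeV for any phase and $\lambda\le0.7$. For decoupled higgsinos we also obtain a lower bound on $\Delta M_W$, which turns the 2026 average into a slepton mass limit independent of decay modes. Finally, a logarithmically enhanced wino–singlino contribution ties $M_W$ to the spin-dependent scattering of singlino dark matter.

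## 1 Introduction

The May 2026 combination of $W$ mass measurements, which leaves out the CDF result, and the Standard Model (SM) fit give [1]

$$M_W^{\rm Exp}=80.3625\pm0.0077\ {\rm GeV},\qquad M_W^{\rm SM}=80.3558\pm0.0061\ {\rm GeV}.\tag{1.1}$$

In 2022 the average including CDF lay 58.8 MeV above the SM [2]. The muon anomalous magnetic moment $a_\mu$, then also discrepant, now agrees with its prediction [3].

Domingo, Ellwanger and Hugonie [4] found NMSSM spectra with singlino dark matter that described both 2022 anomalies and evaded LHC searches through cascade decays. Every point of their scan has a chargino or slepton below 175 GeV. Tang et al. [5] instead reproduced the CDF value with all sparticles above 180 GeV. Ref. [4] suspected a numerical artifact, but the revised version of [5] maintains the result. A scan cannot exclude spectra it has not sampled. Nor can it show that cancellations will never hide light sparticles from $M_W$, which is the question raised by (1.1).

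The one-loop corrections are known in terms of mass eigenstates for the MSSM [6,7] and the NMSSM [8,9]. Numerical studies have shown the relevance of the singlino [9], of vertex and box diagrams [10] and of stops [11]; light higgsinos were recently revisited in [12]. The closest analytic work is that of Marandella, Schappacher and Strumia [13], who gave the oblique corrections of the MSSM at dimension six (see [14] for the complete matching). We know of no earlier bounds of the kind derived here.

In the present paper we replace the scan by inequalities. Section 2 puts the corrections in a form that can be bounded without diagonalizing the neutralino mass matrix. Section 3 states the assumptions, Section 4 contains the bounds and two benchmark points, and we conclude in Section 5. All numerical results follow from the displayed formulae.

## 2 $\Delta M_W$ in the NMSSM

We use the conventions of [15], neglect slepton flavour mixing, and keep lepton masses only in stau mixing. Our notation is

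$$s^2=1-c^2=0.2234,\quad C=c^2-s^2,\quad y=s^2/c^2,\quad \delta=|\cos2\beta|,\quad\sigma=\sin2\beta,$$
$$M=|M_2|,\quad\mu=|\mu_{\rm eff}|,\quad\omega=\sigma\cos\arg(M_2\mu_{\rm eff}),\quad\theta=\lambda v/\mu,\quad y_S=\lambda^2v^2/M_W^2,$$

with $v=174.1$ GeV. The moduli of the bino and singlino mass parameters are $M_B$ and $M_S$. Integrals over $t$ run from 0 to $\infty$, those over $u$ from 0 to 1, and $w=u(1-u)$.

Throughout, $\Delta M_W$ denotes the contribution of sleptons, charginos and neutralinos. Squark and Higgs contributions add to it and are not bounded here. We write

$$\Delta M_W=-\frac{M_Ws^2}{2C}\,\Delta r\equiv KE,\qquad K=\frac{g^2M_W}{384\pi^2C}=16.33\ {\rm MeV}.\tag{2.1}$$

Let $F_{AB}(q^2)/16\pi^2$ be the transverse correlators of the $SU(2)_L$ currents, the electromagnetic current and $J_Z=J_3-s^2J_Q$. The self-energy part of $\Delta r$ gives

$$E_{\rm self}=\frac{12}{M_W^2}\left[CF_{11}(M_W^2)+s^2F_{11}(0)-c^2F_{ZZ}(M_Z^2)+s^4M_W^2F_{QQ}'(0)\right].\tag{2.2}$$

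We make one expansion: terms containing the Higgs-induced entries of the chargino and neutralino mass matrices are kept at dimension six.

We often use Hölder's inequality $\prod_i(t+x_i)^{n_i}\ge(t+\hat x)^\nu$, where $\nu=\sum n_i$ and $\hat x^\nu=\prod x_i^{n_i}$. It implies

$$\int\frac{t^a\,dt}{\prod_i(t+x_i)^{n_i}}\le\frac{B(a+1,\nu-a-1)}{\hat x^{\,\nu-a-1}}.\tag{2.3}$$

### 2.1 Sleptons

A loop of scalars with squared masses $x,x'$ and unit couplings contributes $\frac12q^2[h(x)+h(x')]+\psi(q^2;x,x')$ to $F$. Up to a constant that cancels in (2.2),

$$h(x)=\tfrac13\ln x-\eta(q^2/x),\qquad\eta(r)=-\int du\,(1-2u)^2\ln(1-wr),$$
$$\psi=\int\frac{d^4k}{\pi^2}\,\frac{2\vec k^2}{3}\left|\frac1{\zeta+x}-\frac1{\zeta+x'}\right|^2,\qquad\zeta=k^2-\frac{q^2}4+i\sqrt{q^2}\,k_4 .$$

This follows by sharing the external momentum equally between the two propagators, and holds for $x,x'>q^2/4$.

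The series of $\eta$ has positive coefficients, and $r/30\le\eta(r)\le r/[30(1-r/4)]$. Fourier transforming in $k_4$ turns $\psi$ into an integral of a square against $\cosh(\sqrt{q^2}\,x_4)$, so $\psi$ increases with $q^2$.

Consider one generation, with charged eigenvalues $x_1\le x_2$ and sneutrino squared mass $x_\nu=m_L^2-\Delta$. Here $m_L^2$ is the left-handed diagonal entry of the charged mass matrix and $\Delta=\delta M_W^2$. Let $\langle\cdot\rangle_{L,R}$ average over the charged eigenstates with their left- or right-handed fractions. Then

$$\chi(q^2)\equiv\langle\psi(x,x_\nu)\rangle_L-\tfrac12\langle\psi(x,x')\rangle_{LL}=\int\frac{d^4k}{\pi^2}\frac{2\vec k^2}3\left|\frac{m_{LR}^4-\Delta(\zeta+m_R^2)}{(\zeta+x_\nu)(\zeta+x_1)(\zeta+x_2)}\right|^2,\tag{2.4}$$

where $m_{LR}^2$ is the modulus of the off-diagonal entry. With $\eta_V(x)=\eta(M_V^2/x)$, Eq. (2.2) becomes

$$\begin{aligned}E_{\tilde\ell}={}&\frac6{M_W^2}\left[C\chi(M_W^2)+s^2\chi(0)\right]+2s^2\Big\langle\ln\frac x{x_\nu}\Big\rangle_L+3\eta_Z(x_\nu)-3C\eta_W(x_\nu)+12s^4\langle\eta_Z\rangle_R\\&-\frac3{M_W^2}\left\langle c^2\psi(M_Z^2)-C\psi(M_W^2)-s^2\psi(0)\right\rangle_{LL}-3C\langle\eta_W-C\eta_Z\rangle_L .\end{aligned}\tag{2.5}$$

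Both averages in the second line are non-negative. For the first this follows from $c^2=C+s^2$. For the second it follows from the bounds on $\eta$ once $x_1\ge(86\ {\rm GeV})^2$.

### 2.2 Charginos and neutralinos

An unmixed wino or higgsino of mass $m_f$ gives

$$96\int du\,w\left[b_f\ln(1-wM_W^2/m_f^2)-(b_f+s^4)\ln(1-wM_Z^2/m_f^2)\right],$$

with $b_f=C$ or $C/2$, respectively. In powers of $wM_Z^2/m_f^2$ the bracket has coefficients $[s^4+b_f(1-c^{2l})]/l$, which are positive and decreasing. Hence

$$\frac{16s^2M_W^2}{5M^2}\le E_{\tilde W}\le\frac{16s^2M_W^2}{5(M^2-M_Z^2/4)},\qquad0\le E_{\tilde H}\le\frac{8yM_W^2}{5(\mu^2-M_Z^2/4)}.\tag{2.6}$$

At dimension six, mixing adds $c^2\mathsf T-2s^2\mathsf S$, where $\mathsf T=12[F_{11}(0)-F_{33}(0)]/M_W^2$ and $\mathsf S=12[F_{33}'(0)-F_{3Q}'(0)]$.

We combine all Weyl fields with their conjugates. The mass matrix $\mathcal M$ is then Hermitian, with eigenvalues $a=\pm m_i$, and

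$$F_{AA}=\tfrac14\sum_{a,b}|T^A_{ab}|^2f(q^2;a,b),\qquad f=-4\int du\,(d-ab-2wq^2)\ln(d-wq^2),$$

where $d=ua^2+(1-u)b^2$. Define $P=(t+\mathcal M^2)^{-1}$ and $N=\mathcal MP$. Up to a constant multiple of $(a-b)^2$,

$$f(0;a,b)=\int t\,dt\,\left[t(P_a-P_b)^2+2(N_a-N_b)^2\right].$$

In terms of Hilbert–Schmidt norms this gives

$$\mathsf T=\frac3{M_W^2}\int t\,dt\,[t\,\mathcal Q(P)+2\mathcal Q(N)],\qquad\mathcal Q(A)=\tfrac12\|[T^+,A]\|^2-\|[T^3,A]\|^2 .$$

Split $A$ into $2\times2$ chirality blocks for the winos $w_\pm,w_0$, the higgsinos $h_+,h_0$ and their conjugates, and the singlets $B,S$. The generator $T^+$ has entries $\sqrt2$ on winos and 1 on higgsinos. Evaluating the commutators and using charge conjugation, we obtain the exact identity

$$\begin{aligned}\mathcal Q(A)={}&\|A_{h_+h_+}-A_{h_0h_0}\|^2+2\|A_{w_+w_+}-A_{w_0w_0}\|^2+2\|A_{h_+w_+}-\sqrt2A_{h_0w_0}\|^2\\&+2\|A_{w_0B}\|^2+2\|A_{w_0S}\|^2-\|A_{h_0\bar h_0}\|^2 .\end{aligned}\tag{2.7}$$

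This is the group theory of the tree-level $\rho$ parameter, applied to propagators. In particular $\mathcal Q(\mathcal M)=0$, so the omitted multiple of $(a-b)^2$ drops out.

Now expand $G=(\mathcal M-z)^{-1}=N+zP$, with $z=i\sqrt t$. The unmixed blocks are $G_i=P_i(z+m_i\tau_1)$, where $\tau_1$ is a Pauli matrix, $P_i=1/(t+m_i^2)$, and $m_i=\mu,M,M_B,M_S$ for $i=h,W,B,S$. Each $G_i/\sqrt{P_i}$ is unitary.

Let $a_j,b_j$ be the mass entries linking $j=W,B,S$ to $\tilde H_u^0,\tilde H_d^0$ in this phase convention. Their moduli are $M_W(\sin\beta,\cos\beta)$, $\sqrt yM_W(\sin\beta,\cos\beta)$ and $\lambda v(\cos\beta,\sin\beta)$. Set

$$V_j={\rm diag}(a_j^*,b_j),\quad\bar V_j={\rm diag}(b_j^*,a_j),\quad\Sigma_j=V_jG_jV_j^\dagger,\quad\Omega_j=V_W^\dagger G_hV_j+\bar V_W^\dagger G_h\bar V_j .$$

The charged mixing block is $\sqrt2V_W$, so the third square in (2.7) is of higher order. Writing $\|G\|_*^2=t\|P\|^2+2\|N\|^2\le2\|G\|^2$ for any block, we find

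$$\begin{aligned}\mathsf T=\frac3{M_W^2}\int t\,dt\,\Big\{&\|G_h(\Sigma_W-\Sigma_B-\Sigma_S)G_h\|_*^2+4\delta^2M_W^4\,tP_h^2P_W^2\\&+2\sum_{j=B,S}\|G_W\Omega_jG_j\|_*^2-\Big\|G_h\sum_jV_jG_j\bar V_j^\dagger G_h\Big\|_*^2\Big\}.\end{aligned}\tag{2.8}$$

With $y_W=1$, $y_B=y$ and relative phases $\phi_j$, the traces needed below are

$$\begin{aligned}\|\Sigma_j\|^2&=y_j^2M_W^4\left(\delta^2tP_j^2+\tfrac12\sigma^2P_j\right)\le y_j^2M_W^4/t,\\{\rm Re\,tr}\,\Sigma_W^\dagger\Sigma_B&=yM_W^4P_WP_B\left[t-\tfrac12\sigma^2(t-MM_B\cos\phi_B)\right],\\{\rm Re\,tr}\,\Sigma_W^\dagger\Sigma_S&=\tfrac12y_S\sigma^2M_W^4P_WP_S\,(t+MM_S\cos\phi_S),\\\|\Omega_B\|^2&=2yM_W^4P_h^2(t+\sigma^2\mu^2),\qquad\|\Omega_S\|^2=2y_SM_W^4P_h^2\,\delta^2\mu^2 .\end{aligned}\tag{2.9}$$

For $\mathsf S$, integration by parts in $u$ gives $f'(0;a,b)=\frac23\ln(a^2b^2)+(a-b)^2\Phi$. Thus

$$\mathsf S=3\sum|T^3_{ab}|^2(a-b)^2\Phi-2\,{\rm tr}\left[(\ln\mathcal M^2)_{h_+h_+}-(\ln\mathcal M^2)_{h_0h_0}\right].$$

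A mixing entry $V$ between a higgsino state $a$ and a gaugino or singlino state $b$ gives $|T^3_{ab}|^2=|V|^2/[4(a-b)^2]$. It also shifts $(\ln\mathcal M^2)_{aa}$ by $|V|^2\Lambda$. Summing over the signs of $a$ and $b$,

$$\mathsf S=M_W^2\Big[9\Phi_W-2\Lambda_W+\sum_{j=B,S}y_j(3\Phi_j+2\Lambda_j)\Big],\tag{2.10}$$
$$\Phi_j=\int du\left[\frac{2w}d+R_j\frac{w(2-w)}{3d^2}\right],\qquad\Lambda_j=\frac1{\mu^2}-R_j\int dt\,P_h^2P_j .$$

Here $d=u\mu^2+(1-u)m_j^2$ and $R_j=\mu^2+m_j^2+2\omega_j\mu m_j$, with $\omega_j=2{\rm Re}(a_jb_j)/(y_jM_W^2)$. Note that $|\omega_j|\le\sigma$ and $\omega_W=\omega$.

As a check, decouple the singlets and set $\sigma=0$. For $\mu\ll M$ we get $\mathsf T=[29+6\ln(\mu^2/M^2)]M_W^2/M^2$. For $M\ll\mu$ we get $\mathsf S=8[\ln(\mu^2/M^2)-1]M_W^2/\mu^2$. Both agree with Eq. (6) of [13].

### 2.3 Vertex and box diagrams

Let $D_i=1/(t+m_i^2)$ denote the left-handed slepton propagators. At zero momentum, a $W$ attached to the fermion line gives $D(\frac t2PT^+P+NT^+N)$. Attached to the scalar line, it gives $\frac t2P\,DT^+D$. Both are integrated with $t\,dt/16\pi^2$.

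We use $ATA=\frac12\{T,A^2\}-\frac12[A,[A,T]]$. The anticommutators cancel against the lepton wave-function corrections, as in the Ademollo–Gatto theorem [16].

Each of the two fermion-line diagrams carries couplings $g^2/\sqrt2$. Its double commutator is $\sqrt2\|A_{h_0w_0}\|^2$ at second order, with $G_{h_0w_0}=-G_hV_WG_W$. At this order, wino–bino terms cancel in the real part of their sum. The scalar-line diagram carries $\frac12g^2(yP_B-P_W)$. Therefore

$$E_V=6s^2\sum_{\ell=e,\mu}\int t\,dt\left[M_W^2(D_{\tilde\ell}+D_{\tilde\nu_\ell})\,H+\frac t4(D_{\tilde\ell}-D_{\tilde\nu_\ell})^2(yP_B-P_W)\right],\tag{2.11}$$
$$H=\left[t^2+\mu^2M^2+\tfrac12t(\mu^2+M^2)-\omega t\mu M\right]P_h^2P_W^2 .$$

The four box diagrams [6], evaluated with unmixed gauginos, give

$$\begin{aligned}E_{\rm box}=-3s^2M_W^2\int t\,dt\,\big[&tP_W(P_W+yP_B)(D_{\tilde e}D_{\tilde\mu}+D_{\tilde\nu_e}D_{\tilde\nu_\mu})\\&+2N_W(N_W-yN_B\cos\phi_B)(D_{\tilde e}D_{\tilde\nu_\mu}+D_{\tilde\nu_e}D_{\tilde\mu})\big].\end{aligned}\tag{2.12}$$

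The total is $E=\sum E_{\tilde\ell}+E_{\tilde W}+E_{\tilde H}+c^2\mathsf T-2s^2\mathsf S+E_V+E_{\rm box}$.

## 3 Experimental Constraints

Eq. (1.1) allows a total shift of $6.7\pm9.8$ MeV, or at most 22.9 MeV at 95% CL (one-sided). Ref. [4] required a shift within two standard deviations of 58.8 MeV, combining errors of 8.0 MeV, 5.7 MeV and 10% of the shift in quadrature. This means a shift of at least 37.75 MeV.

For the upper bound we assume the following.

**(a)** All charginos and charged sleptons have masses of at least $m$, where $m\ge170$ GeV. No condition is placed on neutralino masses.

**(b)** $\tan\beta\ge4.5$, as for all points of [4]. Thus $\sigma\le0.4236$.

**(c)** Stau mixing obeys $m_{LR}^4\le(1+\delta)M_W^2(x_2-M_W^2/4)$. Since $x_2\ge m^2+2m_{LR}^2$, this is automatic for $|A_\tau-\mu_{\rm eff}^*\tan\beta|\le19$ TeV.

**(d)** $\theta^2\le0.006$. This is used only to evaluate the singlino term, which we first bound for any $\theta$.

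Assumption (d) is motivated by dark matter. A light, weakly mixed singlino scatters on neutrons with [17]

$$\sigma_n^{SD}\simeq3.1\times10^{-38}\ {\rm cm}^2\times(\theta^2\delta)^2.\tag{3.1}$$

So (d) corresponds to about $10^{-42}\ {\rm cm}^2$, roughly the level reached by LZ [18] at the dark matter masses of [4]. A bino admixture can weaken this limit, which is why we list it as an assumption.

We use neither $a_\mu$, nor the relic density, nor LHC searches.

## 4 Results and Benchmark Points

### 4.1 Upper bound

Define $\epsilon=M_W^2/m^2\le0.2235$, $X=m^2/M^2$, $Y=m^2/\mu^2$ and $n=\max(0,-\omega)$. Under (a)–(c), with $N_g\le3$ slepton generations not decoupled, we will show that

$$\boxed{\begin{aligned}\frac{\Delta M_W}K\le{}&\epsilon\Big[1.57N_g+0.85+2.50X+2.84Y+1.52\sqrt{XY}+0.15(Y-X)_+\\&\quad+n\big(0.21+0.54X+1.14Y+0.27\sqrt{XY}\big)\Big]+E_S\end{aligned}}\tag{4.1}$$

where $(\cdot)_+$ is the positive part and

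$$E_S=\theta^2\left[18.7L(r)+4.66y_S+3.23\right],\quad L(r)=\frac{r(r\ln r-r+1)}{(r-1)^2},\quad r=\frac{\mu^2}{M^2}.\tag{4.2}$$

*Sleptons.* In (2.4) let $t_0={\rm Re}\,\zeta\ge-M_W^2/4$ and $\varrho=(t_0+x_\nu)/(t_0+x_1-\Delta)\ge1$. By (c) and $x_1+x_2=m_L^2+m_R^2$,

$$-\Delta(t_0+x_2)\le m_{LR}^4-\Delta(t_0+m_R^2)\le M_W^2(t_0+x_2)+\Delta(m_L^2-x_1)\le\varrho M_W^2(t_0+x_2).$$

The imaginary part of the numerator in (2.4) is $-\Delta\,{\rm Im}\,\zeta$, so the numerator has modulus at most $\varrho M_W^2|\zeta+x_2|$. The fraction is therefore bounded by $M_W^2/[(t_0+m^2)(t_0+m^2-M_W^2)]$.

We apply (2.3), use $\langle\ln x\rangle_L\le\ln m_L^2$, and drop the second line of (2.5):

$$\begin{aligned}\frac{E_{\tilde\ell}}\epsilon\le{}&\frac C{\sqrt{(1-\epsilon/4)(1-5\epsilon/4)}}+\frac{s^2}{\sqrt{1-\epsilon}}-\frac{2s^2\ln(1-\epsilon)}\epsilon\\&+\frac1{10}\left[\frac1{c^2(1-\epsilon)-\epsilon/4}-\frac C{1-\epsilon}+\frac{4s^4}{c^2-\epsilon/4}\right]\le1.57 .\end{aligned}$$

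*Unmixed fermions.* The row and column norms of the chargino mass matrix give $M^2,\mu^2\ge m^2-2M_W^2\cos^2\beta$. Eq. (2.6) then yields $E_{\tilde W}+E_{\tilde H}\le\epsilon(0.772X+0.497Y)$.

*Mixing.* Define

$$J_j=\int dt\,t^2P_h^2P_j^2=\int du\,\frac{2w}d,\qquad I_1=\int dt\,tP_h^2P_W,\qquad I_0=\mu^2\int dt\,P_h^2P_W=\frac{L(r)}{\mu^2}.$$

Eq. (2.3) and the arithmetic–geometric mean (AM–GM) inequality give

$$m^2J_W\le\frac{X+Y}6,\quad m^2I_1\le\frac{X+2Y}6,\quad m^2I_0\le\frac{2X+Y}6,\quad m^2\frac M\mu I_0\le\frac{X+5Y}{12},\tag{4.3}$$

and also $M\int dt\sqrt t\,P_h^2P_W\le\pi/(8\mu^2)$.

In (2.8) we drop the negative square, use $\|\cdot\|_*^2\le2\|\cdot\|^2$, and insert (2.9). The singlet masses are eliminated by $tP_j\le1$ and $2m_j\sqrt tP_j\le1$. This leaves

$$\begin{aligned}\frac{\mathsf T}{3M_W^2}\le{}&6\delta^2J_W+\sigma^2I_1+y\Big[(4+2\sigma^2)I_1+8\sigma^2I_0+\frac{\pi\sigma^2}{8\mu^2}\Big]+y^2\Big[2\delta^2J_B+\frac{\sigma^2}{\mu^2}\Big]\\&+y_S\Big[8I_0+\frac{\pi\sigma^2/8+4y+2y_S}{\mu^2}\Big].\end{aligned}\tag{4.4}$$

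For the wino part of $\mathsf S$ we use $2-w\ge7/4$, $R_W\ge(1-n)(\mu^2+M^2)$ and

$$(\mu^2+M^2)\int du\,\frac w{d^2}-J_W=(\mu^2-M^2)^2\int du\,\frac{w^2}{d^3}\ge0 .$$

Also $\Lambda_W=(M^2-\mu^2)\int du\,w/d^2-2\omega MI_0/\mu$, where $\int du\,w/d^2=\int dt\,tP_h^2P_W^2\le1/(6\mu^2M^2)$. Hence

$$9\Phi_W-2\Lambda_W\ge\tfrac34(19-7n)J_W-\frac{(Y-X)_++n(X+5Y)}{3m^2}.\tag{4.5}$$

For the singlets,

$$3\Phi_j+2\Lambda_j=3J_j-R_j\int du\,\frac{w^2}{d^2}+\frac2{\mu^2}-2R_jm_j^2\int dt\,P_h^2P_j^2\ \ge\ \frac{5-\sigma}2J_j-\frac{2\sigma}{\mu^2}.\tag{4.6}$$

Here we used $R_j\le(1+\sigma)(\mu^2+m_j^2)$, $w(\mu^2+m_j^2)\le d$ and $P_hP_j\le1/[\mu^2m_j^2+t(\mu^2+m_j^2)]$.

The terms proportional to $y_S$ in $c^2\mathsf T-2s^2\mathsf S$ sum to at most $E_S$. Since $J_B\le1/\mu^2$, the $y^2$ term of (4.4) and the bino term (4.6) together contribute at most $s^2y(1+5\sigma-3\sigma^2)\epsilon Y\le0.166\,\epsilon Y$. The net coefficient of $J_W$ is positive, so (4.3) bounds the remaining terms by

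$$\epsilon\left[(1.728+0.540n)X+(2.172+1.136n)Y+0.149(Y-X)_+\right].$$

*Vertex and box.* Replace $-\omega$ by $n$ in $H$. At fixed $\mu M$ the result decreases with $\mu^2+M^2$, so

$$H\le\frac{t^2+(1+n)t\mu M+\mu^2M^2}{(t+\mu M)^4}.$$

With $Z=m^2/m_i^2$, Eq. (2.3) and AM–GM give

$$m^2\int dt\,tD_iH\le\frac{(8+2n)Z+(17+3n)\sqrt{XY}}{60}.$$

Here $Z\le1$ for charged sleptons and $Z\le1/(1-\epsilon)$ for sneutrinos. The first term of (2.11) is thus at most $\epsilon[0.82+1.52\sqrt{XY}+n(0.21+0.27\sqrt{XY})]$. Its second term is at most $s^2y\epsilon^2/[2(1-\epsilon)]\le0.010\,\epsilon$.

Finally, $2tN_W(yN_B-N_W)\le y^2/8$ gives $E_{\rm box}\le0.016\,\epsilon$. Adding all the pieces proves (4.1).

### 4.2 Mass limits

By (a), the characteristic polynomial of the squared chargino mass matrix is non-negative at $m^2$. This implies

$$(p-kX)(p-kY)\ge p^2-k,\qquad p=1-n\epsilon,\quad k=1-2\epsilon+\sigma^2\epsilon^2,\tag{4.7}$$

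with both factors positive. By AM–GM, for any positive $\alpha_1,\alpha_2$,

$$\alpha_1X+\alpha_2Y\le\frac{p(\alpha_1+\alpha_2)-2\sqrt{\alpha_1\alpha_2(p^2-k)}}k .$$

For $Y\ge X$ we apply this to (4.1) after using $2\sqrt{XY}\le X+Y$, which gives $\alpha_1=3.11+0.675n$ and $\alpha_2=3.75+1.275n$. For $X\ge Y$ the bracket in (4.1) is largest on the boundary of (4.7). There it decreases with $r=X/Y$, because $Y$, $XY$ and $X+Y$ all do.

At fixed $\theta$ the singlino term increases with $\mu$, and at fixed $\lambda$ it decreases. It is therefore largest when both $\theta$ and $\lambda$ are at their limits. Table 1 collects the results.

| $m$ (GeV) | 170 | 200 | 250 | 300 |
|---|---|---|---|---|
| First term of (4.1), ${\rm Re}(M_2\mu_{\rm eff})\ge0$ | 35.5 | 26.3 | 17.4 | 12.4 |
| First term of (4.1), any phase | 40.7 | 29.9 | 19.6 | 13.9 |
| Singlino term, $\lambda\le0.35$ | 4.9 | 4.4 | 3.8 | 3.3 |
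| Singlino term, $\lambda\le0.7$ | 7.9 | 7.4 | 6.6 | 6.1 |

*Table 1: Upper bounds in MeV for $N_g=3$ under (a)–(d). The bound on $\Delta M_W$ is the sum of the applicable first and singlino terms.*

For arbitrary phases and $\lambda\le0.7$, masses $m\ge200$ GeV give $\Delta M_W\le37.3$ MeV, short of the required 37.75 MeV.

The points of [4] have ${\rm Re}(M_2\mu_{\rm eff})\ge0$ and $\lambda\le0.35$. In this case we can do better, because the two terms peak at different $r$. At $m=170$ GeV the boundary of (4.7) passes through $(X,Y)=(0.781,0.391)$ at $r=2$ and $(0.911,0.182)$ at $r=5$. Treating the three ranges separately,

$$\Delta M_W\le\begin{cases}(35.5+2.0)\ {\rm MeV},&r\le2,\\(34.6+2.9)\ {\rm MeV},&2\le r\le5,\\(32.8+4.9)\ {\rm MeV},&r\ge5.\end{cases}\tag{4.8}$$

Electroweak sparticles can therefore supply the shift required in [4] only if a chargino or charged slepton lies **below 170 GeV**.

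This number is not strictly comparable with the 175 GeV of [4], whose calculation includes squark and Higgs loops and predates (d). If those loops add up to 16 MeV, Table 1 still requires a mass below 250 GeV.

Eq. (4.1) also applies to the region of [5], without using (d). There the third slepton generation and the squarks are at 3 TeV, the other sleptons are above 180 GeV, and $M,\mu\gtrsim270$ GeV. Setting $N_g=2$, $m=180$ GeV and $X,Y\le4/9$ gives $\Delta M_W\le25$ MeV for negligible $\lambda$, and $\Delta M_W\le38$ MeV for $\lambda\le0.35$. The target in [5] is $72\pm11$ MeV. For these couplings electroweak sparticles cannot produce the reported shift, which supports the doubt expressed in [4].

### 4.3 Lower bound

Now let the higgsinos decouple and take the sleptons unmixed, with $m_{\tilde\nu}>M_Z/2$. Assumptions (a)–(d) are not needed, and the formulae of Section 2 are exact at one loop.

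Put $\bar x=(m_{\tilde\ell}^2+m_{\tilde\nu}^2)/2$. In (2.5) we have $\chi(q^2)\ge\chi(0)\ge\Delta^2/(6\bar x)$ and $\ln(x/x_\nu)\ge\Delta/\bar x$. Since $\eta_W\le c^2\eta_Z$, the $\eta$ terms sum to at least $6s^2\eta_Z(x_\nu)\ge yM_W^2/(5\bar x)$.

The box diagrams lower $M_W$, but a light wino partly compensates. In (2.12) use $2D_iD_j\le D_i^2+D_j^2$ and $t(t+2MM_B)P_WP_B\le1$. Integration by parts gives $\int dt\,t(t+2M^2)P_W^2D_i^2=2\int dt\,t^2P_WD_i^3$. Then (2.3) and (2.6) yield

$$E_{\tilde W}+E_{\rm box}\ge s^2M_W^2\sum_i\left[\frac4{5M^2}-\frac1{(M^2m_i^6)^{1/4}}-\frac{3y}{2m_i^2}\right]\ge-0.211\sum_i\frac{M_W^2}{m_i^2},$$

where $i=\tilde e,\tilde\mu,\tilde\nu_e,\tilde\nu_\mu$ and the last step minimizes each term over $M$. Using $tP_W\le1$, the remaining term of (2.11) is at least $-s^2\Delta^2/(4m_{\tilde\ell}^2m_{\tilde\nu}^2)$ per flavour. Altogether,

$$\boxed{\frac{\Delta M_W}K\ge\sum_{e,\mu,\tau}\Big(c^2\delta^2+2s^2\delta+\frac y5\Big)\frac{M_W^2}{\bar x}-\sum_{e,\mu}\left[0.211\Big(\frac{M_W^2}{m_{\tilde\ell}^2}+\frac{M_W^2}{m_{\tilde\nu}^2}\Big)+\frac{0.056\,\Delta^2}{m_{\tilde\ell}^2m_{\tilde\nu}^2}\right]}\tag{4.9}$$

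for any bino mass, any phase and any $M>M_Z/2$. Gauginos therefore cannot cancel the effect of sleptons above the LEP limit at moderate or large $\tan\beta$.

For three degenerate doublets with $\tan\beta\ge10$ and charged masses between 100 and 125 GeV, Eq. (4.9) gives more than 23 MeV. Such spectra are excluded at 95% CL by (1.1) whatever their decay modes, provided the squark and Higgs contributions are not negative.

For heavier degenerate selectrons and smuons at large $\tan\beta$, their part of the bound tends to $28\ {\rm MeV}\times M_W^2/m_{\tilde\ell}^2$. A sensitivity of 1 MeV would reach about 420 GeV.

### 4.4 Benchmark points

The two points below illustrate the formulae. They have not been tested against collider or relic density constraints.

**BP1** shows how much is lost in the upper bound. Take $\sigma,\lambda,M_B\to0$ and $M=\mu=220$ GeV, so that the lighter chargino is at 170 GeV, and put all charged sleptons at 170 GeV. Eqs. (2.8) and (2.10) give

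$$\mathsf T=\left(\tfrac92+4y+4y^2\right)\frac{M_W^2}{M^2},\qquad\mathsf S=\left(\tfrac{24}5+\tfrac83y\right)\frac{M_W^2}{M^2}.$$

Sleptons, fermion self-energies, vertices and boxes contribute about 16.4, 7.4, 5.9 and $-3.7$ MeV. The total is about 26 MeV, against a bound of 35.5 MeV.

**BP2** isolates an effect absent from the MSSM. Higgsino exchange mixes the neutral wino with the singlino, which breaks custodial symmetry. For $M_S\ll M$, the $\Omega_S$ term of (2.8) is

$$\Delta M_W^{\tilde W\tilde S}=12c^2K\theta^2\delta^2\mu^4\int dt\,(2t+M^2)P_h^2P_W^2\ \xrightarrow{\ \mu\gg M\ }\ 304\ {\rm MeV}\times\theta^2\delta^2\left(\ln\frac{\mu^2}{M^2}-\frac32\right).\tag{4.10}$$

It is of order $\lambda^2$ and, by (3.1), proportional to $\sqrt{\sigma_n^{SD}}$. At fixed cross section it depends only logarithmically on the wino mass.

For $\lambda=0.35$, $\mu=800$ GeV, $M=200$ GeV and large $\tan\beta$, which satisfy (d), the integral gives 3.0 MeV. The unmixed wino gives 2.0 MeV. A singlino with a higgsino fraction of only 0.6% can thus more than double the wino's effect.

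## 5 Conclusions and Outlook

The requirement of light electroweak sparticles, observed in the scan of [4], follows from the explicit inequality (4.1). The inequality extends to arbitrary phases, singlet fermion masses and $\lambda$, and it rules out an electroweak-sparticle origin of the shift reported in [5] for $\lambda\le0.35$. The converse inequality (4.9) lets the present $M_W$ average constrain light sleptons regardless of cascade decays. Eq. (4.10) relates $M_W$ directly to singlino dark matter scattering.

These results have three limitations:

- The upper bound is proved at dimension six in the chargino and neutralino mixing, not to all orders. The mixing terms contribute about 11 MeV at BP1, so corrections of relative size $\epsilon$ would be 2–3 MeV. This is an estimate. Together with two-loop effects, it suggests an uncertainty of order 10 GeV on the mass limits of Section 4.2.
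- Squark and Higgs contributions must be added separately, and those of stops near 1 TeV can be sizable [11].
- The lower bound is established only for decoupled higgsinos and unmixed sleptons.

Extending the lower bound to light higgsinos would make a more precise $M_W$ a decay-independent test of the spectra proposed in [4].
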